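# A short proof of Berglund's formula for the Poincaré series of a monomial ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund expressed the multigraded Poincaré series of a monomial ring through the homology of finitely many simplicial complexes. We give a short proof of his formula over an arbitrary field. We delete the multidegrees of the Taylor algebra one at a time. A diagram chase shows that each resulting long exact Tor sequence breaks into short exact sequences. Counting dimensions then gives the deletion recurrence of an independence polynomial. The proof uses no minimal models, deviations, polarization or spectral sequences, and it yields Backelin's rationality theorem for these rings instead of assuming it.

## 1. Introduction

Let $k$ be a field, let $Q=k[x_1,\dots,x_t]$, let $M$ be a finite set of monomials of degree at least $2$, and let $R=Q/(M)$. We write multidegrees as monomials, so the multigraded Poincaré series of $R$ is

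$$P^R_k=\sum_{n,u}\dim_k \operatorname{Tor}^R_n(k,k)_u\; u\,z^n .$$

For $S\subseteq M$, let $m_S$ be the least common multiple of $S$, with $m_\emptyset=1$. Regard $S$ as a graph in which two monomials are adjacent when they are not coprime. Connected sets are non-empty by convention, and $c(S)$ is the number of components of $S$.

The set $S$ is *saturated* if it contains every $s\in M$ that divides $m_F$ for some connected $F\subseteq S$. Let $K(M)$ be the set of non-empty saturated subsets of $M$. If $S$ has components $S_1,\dots,S_c$, define the simplicial complex

$$\Delta'_S=\{F\subseteq S:\ m_F\ne m_S,\ \text{ or } F\cap S_i \text{ is not connected for some } i\}.$$

Write $\widetilde H(\Delta;k)(z)=\sum_{n\ge -1}\dim_k\widetilde H_n(\Delta;k)\,z^n$.

**Theorem** (Berglund [4, Theorem 1]). *We have $P^R_k=\prod_{i=1}^t(1+x_iz)\big/\,b_R$, where*

$$b_R=1+\sum_{S\in K(M)} m_S\,(-z)^{c(S)+2}\,\widetilde H(\Delta'_S;k)(z).$$

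Berglund takes $M$ to be the minimal generating set. We shall not need minimality.

### Previous results

Backelin [3] proved that $P^R_k$ is a rational function with the numerator above. When the Taylor resolution is minimal, the denominator was found by Fröberg [9] and by Charalambous and Reeves [6]. Avramov [2] showed that the singly graded denominator depends only on $k$, the lcm lattice and its coprimality relation. Berglund [4] found the general formula, and Berglund, Blasiak and Hersh [5] interpreted it through subspace arrangements. Jöllenbeck [12] treated several classes of ideals by discrete Morse theory. For recent uses of the formula in topology, see [15].

The simplest proof of the general formula that I know of is Berglund's. Before its final combinatorial step, it uses:

1. polarization, to reduce to square-free ideals;
2. Backelin's theorem, in the sharp form that $b_R$ is then square-free in the $x_i$;
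3. the infinite product expansion of $P^R_k$ by deviations, which rests on the minimality of acyclic closures [1, §§6.3, 7.1];
4. the theorem that deviations can be read off a minimal model [1, Theorem 7.2.6];
5. a construction of the square-free part of a minimal model, with a spectral sequence argument that needs extra care in positive characteristic.

### What is new

The contribution of this paper is a proof that uses none of these five ingredients. They are replaced by a short exact sequence, checked on a monomial basis (Lemma 1), and a diagram chase (Lemma 2). The only homological tools are the bar complex, long exact sequences and the Künneth formula. All characteristics, and square-free and non-square-free ideals, are treated at once.

Several ideas are borrowed.

- The Taylor algebra is due to Taylor [16] and Gemeda [10]. Its use for Poincaré series goes back to Fröberg [9].
- The complexes $V(m)$ and the final translation into saturated sets (§6) come from [4]. Everything we need about them is proved here.
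- The induction in Lemma 2 is a differential graded (dg) analogue of the Koszul filtration argument of Conca, Trung and Valla [7], which was inspired by Herzog, Hibi and Restuccia [11]. Piontkovski [14] used such filtrations to prove rationality of Hilbert series.
- In place of linearity of resolutions, our induction carries the injectivity on Tor that characterizes Levin's large homomorphisms [13].

## 2. Two standard constructions

Tensor products are over $k$. All complexes of vector spaces in §§2–5 lie in homological degrees $\ge0$. Apart from the auxiliary algebra $E$ below, they are multigraded and finite-dimensional in each multidegree. We write $X_u$ for the part of $X$ of multidegree $u$, which is a subcomplex. For a bigraded vector space $W$, put

$$[W]=\sum_{n,u}\dim_k W_{n,u}\,u\,z^n .$$

For a monomial $u$, put $M(u)=\{s\in M: s\mid u\}$.

### The Taylor algebra

Let $E$ be the exterior algebra on symbols $\xi_s$, for $s\in M$, of homological degree $1$. Give it the differential determined by $d\xi_s=1$ and the Leibniz rule. Order $M$, and let $\xi_S$ be the ordered product of the $\xi_s$ with $s\in S$. Define

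$$T=\operatorname{span}_k\{u\otimes\xi_S:\ u\text{ a monomial divisible by } m_S\}\subseteq Q\otimes E,$$

where $u\otimes \xi_S$ has multidegree $u$. This is a dg subalgebra. It is free over $Q$ on the elements $e_S=m_S\otimes\xi_S$.

The complex $T_u$ is a copy of the exterior algebra on the $\xi_s$ with $s\in M(u)$. It is $k$ if $M(u)$ is empty. Otherwise it is acyclic, because multiplication by any of these $\xi_s$ is a contracting homotopy. Hence the natural map $T\to R$ is a quasi-isomorphism of dg algebras.

The dg algebra $A=T/(x_1,\dots,x_t)T$ has the $e_S$ as a $k$-basis, and in $A$

$$e_Fe_S=\begin{cases}\pm e_{F\cup S}&\text{if }\gcd(m_F,m_S)=1,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$

The differential of $e_S$ in $A$ is the simplicial boundary $\sum_{s\in S}\pm e_{S\setminus s}$, with the terms for which $m_{S\setminus s}\neq m_S$ omitted.

### Tor over $T$

Let $\mathfrak n=\bigoplus_{u\neq1}T_u$, so that $T/\mathfrak n=k$. For a right dg $T$-module $X$, let $\tau(X)=\operatorname{Tor}^T(X,k)$ be the homology of the usual bar complex [8, §19]

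$$\operatorname{Bar}(X)=\bigoplus_{p\ge0}X\otimes(\Sigma\mathfrak n)^{\otimes p},$$

where $\Sigma$ raises homological degree by one. In multidegree $u$ only the terms with $p\le\deg u$ occur, so the series $P(X)=[\tau(X)]$ is well defined. We use four standard facts.

**(T1)** A short exact sequence of dg modules gives a natural long exact sequence for $\tau$. Indeed, the functor $\operatorname{Bar}$ is exact.

**(T2)** If $V$ is a complex of vector spaces, then $\tau(V\otimes X)\cong H(V)\otimes\tau(X)$, naturally in $X$. This is the Künneth formula for $\operatorname{Bar}(V\otimes X)=V\otimes\operatorname{Bar}(X)$.

**(T3)** We have $P(T)=1$, and $\tau(T)\to\tau(k)$ is injective. Indeed, the standard contraction of $\operatorname{Bar}(T)$ shows that $\tau(T)$ is spanned by the class of $1$, and both bar complexes equal $k$ in multidegree $1$.

**(T4)** We have $P(k)=P^R_k$. Indeed, $T\to R$ induces a map from $\operatorname{Bar}(k)$ to the bar complex that computes $\operatorname{Tor}^R(k,k)$. Filter both by $p$. By Künneth, the map is a quasi-isomorphism on the successive quotients. The filtrations are finite in each multidegree, so the five lemma applies.

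## 3. Deleting one multidegree

By a *quotient* we mean a dg algebra $T/J$, where $J\subseteq\mathfrak n$ is a multigraded dg ideal. Every quotient has an augmentation $\varepsilon$ onto $k$.

A *deletion sequence* is an exact sequence of right dg $T$-modules

$$0\longrightarrow V\otimes D\longrightarrow B\longrightarrow C\longrightarrow0$$

with the following two properties.

**(a)** $B$, $C$ and $D$ are quotients, and $V=B_m$ for some monomial $m\ne1$. The first map sends $v\otimes1$ to $v$, and the second sends $1$ to $1$.

**(b)** $B_uB_{u'}=0$ whenever $uu'=m$ and $u,u'\neq1$.

We construct two kinds. The first kind leads from $T$ to $A$, and the second from $A$ to $k$.

### Deleting a variable

Put $T^{(i)}=T/(x_1,\dots,x_i)T$, so that $T^{(0)}=T$ and $T^{(t)}=A$. Since $T$ is free over $Q$, multiplication gives exact sequences

$$0\longrightarrow kx_i\otimes T^{(i-1)}\longrightarrow T^{(i-1)}\longrightarrow T^{(i)}\longrightarrow0\qquad(1\le i\le t).\tag{2}$$

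These are deletion sequences with $m=x_i$. The part of $T^{(i-1)}$ of multidegree $x_i$ is $kx_i$, because the elements of $M$ have degree at least $2$. Condition (b) is vacuous.

### Deleting a least common multiple

Let $\Lambda=\{m_S:\emptyset\ne S\subseteq M\}$. Call a subset $L\subseteq\Lambda$ *closed* if $l,l'\in L$ implies $\operatorname{lcm}(l,l')\in L$. If $S\subseteq M$ has components $S_1,\dots,S_c$, put

$$\lambda(S)=\{m_{S_1},\dots,m_{S_c}\}.$$

This is a set of $c$ pairwise coprime elements of $\Lambda$ whose product is $m_S$.

For closed $L$, let $A(L)$ be the quotient of $A$ by the ideal generated by all $A_u$ with $u\in\Lambda\setminus L$. This is a dg ideal because each $A_u$ is a subcomplex. By (1), the ideal is spanned by those $e_S$ for which some non-empty union of components of $S$ has its lcm outside $L$. As $L$ is closed, this happens exactly when a single component has its lcm outside $L$. Therefore

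$$A(L)\text{ has basis }\{e_S:\lambda(S)\subseteq L\},\text{ and all other }e_S\text{ vanish in }A(L).\tag{3}$$

In particular, $A(\Lambda)=A$ and $A(\emptyset)=k$.

For $m\in\Lambda$, let $V(m)$ be the complex $(A/\mathfrak n^2A)_m$. By (1), it has as a basis the $e_F$ with $F$ connected and $m_F=m$. Its differential is the simplicial boundary, with all terms not of this form omitted.

Finally, put $L^m=\{l\in L:\gcd(l,m)=1\}$. If $L$ is closed, so is $L^m$.

**Lemma 1.** *Let $m\in L$, and suppose that $L$ and $L\setminus m$ are both closed. Then multiplication gives a deletion sequence*

$$0\longrightarrow V(m)\otimes A(L^m)\longrightarrow A(L)\longrightarrow A(L\setminus m)\longrightarrow0.\tag{4}$$

*Proof.* Put $B=A(L)$, and let $e_S$ be a basis element of $B_m$. Then $S$ is connected. Otherwise $\lambda(S)$ would consist of proper divisors of $m$, so it would lie in the closed set $L\setminus m$, and so would its lcm $m$.

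Thus $B_m=V(m)$. Condition (b) follows too: by (1), a product $e_Fe_S$ with $F$ and $S$ non-empty is either zero or $\pm e_{F\cup S}$ with $F\cup S$ disconnected.

Multiplication $V(m)\otimes A\to B$ is a map of right dg $T$-modules. By (1) and (3), it sends $e_F\otimes e_S$ to $\pm e_{F\cup S}$ if $\lambda(S)\subseteq L^m$, and to zero otherwise. So it factors through $V(m)\otimes A(L^m)$.

By (3), the kernel of $B\to A(L\setminus m)$ has as a basis the $e_U$ with $m\in\lambda(U)\subseteq L$. These sets $U$ are exactly the unions $F\cup S$ with $F$ connected, $m_F=m$ and $\lambda(S)\subseteq L^m$. The decomposition is unique, since $F$ is the only component of $U$ with lcm $m$. Hence, up to signs, multiplication carries the basis of $V(m)\otimes A(L^m)$ bijectively onto the basis of the kernel. ∎

## 4. The connecting maps vanish

**Lemma 2.** *Let $C$ be one of the algebras $T^{(i)}$, or $A(L)$ with $L$ closed. Then $\varepsilon_*\colon\tau_n(C)\to\tau_n(k)$ is injective for all $n$.*

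*Proof.* Regard these algebras as an indexed family. Give $T^{(i)}$ the *level* $i$, and give $A(L)$ the level $t+|\Lambda\setminus L|$. The two rules agree on $T^{(t)}=A(\Lambda)$.

Every member $C$ of positive level is the last term of a deletion sequence in which $B$ and $D$ are members and $B$ has smaller level. For $C=T^{(i)}$, use (2). For $C=A(L)$ with $L\ne\Lambda$, choose $m\in\Lambda\setminus L$ maximal under divisibility. For each $l\in L$, the monomial $\operatorname{lcm}(l,m)$ either equals $m$ or, by maximality, lies in $L$. So $L\cup\{m\}$ is closed, and Lemma 1 applies to it.

We prove the lemma for the whole family by induction on $n$ and, for fixed $n$, by induction on the level. There is nothing to prove for $n<0$, and level $0$ is (T3).

Let $C$ have positive level, and take a deletion sequence as above, with $V=B_m$. By (b), the sum of the $B_u$ with $u\ne1,m$ is a dg ideal of $B$. Let $\bar B=k\oplus V$ be the quotient by this ideal. In $\bar B$, the ideal $\mathfrak n$ annihilates $V$ for reasons of multidegree. So we have a commutative diagram of dg $T$-modules with exact rows:

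$$\begin{array}{ccccccccc}
0&\to&V\otimes D&\to&B&\to&C&\to&0\\
&&\big\downarrow{\scriptstyle 1\otimes\varepsilon}&&\big\downarrow&&\big\downarrow{\scriptstyle\varepsilon}\\
0&\to&V\otimes k&\to&\bar B&\to&k&\to&0.
\end{array}$$

Let $\eta\in\tau_n(C)$ satisfy $\varepsilon_*\eta=0$. By naturality of the connecting maps $\delta$,

$$(1\otimes\varepsilon)_*\,\delta\eta=\delta\,\varepsilon_*\eta=0 .$$

By (T2), the map $(1\otimes\varepsilon)_*$ in degree $n-1$ is the direct sum of the maps

$$H_{n-1-j}(V)\otimes\tau_j(D)\longrightarrow H_{n-1-j}(V)\otimes\tau_j(k),\qquad 0\le j\le n-1 .$$

These are injective by the induction on $n$. So $\delta\eta=0$, and $\eta$ is the image of some $\beta\in\tau_n(B)$. Now $\varepsilon_*\beta=\varepsilon_*\eta=0$, so $\beta=0$ by the induction on the level. Hence $\eta=0$. ∎

Now take any of the sequences (2) or (4). The composite $\tau(B)\to\tau(C)\to\tau(k)$ is injective by Lemma 2, so $\tau(B)\to\tau(C)$ is injective. The long exact sequence therefore breaks into short exact sequences

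$$0\to\tau_n(B)\to\tau_n(C)\to\tau_{n-1}(V\otimes D)\to0 .$$

Counting dimensions with (T2) gives

$$P(B)=P(C)-z\,[H(V)]\,P(D).\tag{5}$$

## 5. Solving the recurrence

For the sequence (2), equation (5) reads $P(T^{(i)})=(1+x_iz)P(T^{(i-1)})$. Since $P(T)=1$, we get

$$P(A)=\prod_{i=1}^t(1+x_iz).\tag{6}$$

Put $w_m=-z\,[H(V(m))]$, which is a polynomial. For the sequence (4), equation (5) reads

$$P(A(L))=P(A(L\setminus m))+w_m\,P(A(L^m)).$$

Compare this with the weighted independence polynomial

$$Z(L)=\sum_{\substack{N\subseteq L\\ N\text{ pairwise coprime}}}\ \prod_{m\in N}w_m .$$

We have $Z(\emptyset)=1$. Separating the sets $N$ according to whether they contain a given $m\in L$ gives

$$Z(L)=Z(L\setminus m)+w_m\,Z(L^m).$$

If $L$ is closed and non-empty, and $m\in L$ is minimal under divisibility, then $L\setminus m$ is closed, so both recurrences apply. Since $A(\emptyset)=k$, induction on $|L|$ gives

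$$P(A(L))=Z(L)\,P(k)\qquad\text{for every closed }L.$$

Take $L=\Lambda$, and use (6) and (T4):

$$\prod_{i=1}^t(1+x_iz)=Z(\Lambda)\,P^R_k .\tag{7}$$

This already shows that $P^R_k$ is rational, with an explicit denominator.

## 6. Identifying the denominator

It remains to check that $Z(\Lambda)=b_R$. We match the two sums term by term, using the following observation.

> $(*)$ If $F$ is connected and $s\in M$ divides $m_F$, then $F\cup\{s\}$ is connected and has the same lcm.

This holds because $s$ shares a variable with some element of $F$.

**The index sets.** Let $\Lambda_0\subseteq\Lambda$ be the set of lcms of connected subsets of $M$. If $m\notin\Lambda_0$, then $V(m)=0$. So only subsets $N\subseteq\Lambda_0$ contribute to $Z(\Lambda)$. If $m\in\Lambda_0$, then by $(*)$ the set $M(m)$ is connected and has lcm $m$.

We claim that $\lambda$ is a bijection from the saturated subsets of $M$ to the pairwise coprime subsets of $\Lambda_0$.

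Let $N\subseteq\Lambda_0$ be pairwise coprime. The set $S=\bigcup_{m\in N}M(m)$ has the sets $M(m)$ as its components, so $\lambda(S)=N$. It is saturated, because each of its connected subsets lies in a single $M(m)$. Thus $\lambda$ is surjective.

Conversely, let $S$ be saturated and let $S_i$ be a component. Every $s\in M$ dividing $m_{S_i}$ lies in $S$, and hence in $S_i$ by $(*)$. So $S_i=M(m_{S_i})$, and $\lambda(S)$ determines $S$. This proves the claim.

**The terms.** The empty set contributes $1$ to $Z(\Lambda)$. Let $S\in K(M)$ have components $S_i=M(l_i)$, where $\lambda(S)=\{l_1,\dots,l_c\}$. Since the $l_i$ are pairwise coprime, a subset $F\subseteq S$ lies outside $\Delta'_S$ exactly when every $F\cap S_i$ is connected with lcm $l_i$. By $(*)$ this property passes to larger subsets of $S$, which confirms that $\Delta'_S$ is a subcomplex of the full simplex $2^S$.

Order $S$ by listing $S_1,\dots,S_c$ in turn, each in the order inherited from $M$. Write $\widetilde C$ for augmented simplicial chains over $k$. Then

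$$F\longmapsto e_{F\cap S_1}\otimes\dots\otimes e_{F\cap S_c}$$

is an isomorphism of complexes from $\widetilde C(2^S)/\widetilde C(\Delta'_S)$, regraded so that $F$ has degree $|F|$ instead of $|F|-1$, onto $V(l_1)\otimes\dots\otimes V(l_c)$. As $S$ is non-empty, $\widetilde C(2^S)$ is acyclic. Hence

$$H_n\bigl(V(l_1)\otimes\dots\otimes V(l_c)\bigr)\cong\widetilde H_{n-2}(\Delta'_S;k).$$

The tensor product lies in multidegree $l_1\cdots l_c=m_S$, so the Künneth formula gives

$$\prod_{m\in\lambda(S)}w_m=(-z)^{c}\,m_S\,z^2\,\widetilde H(\Delta'_S;k)(z)=m_S\,(-z)^{c(S)+2}\,\widetilde H(\Delta'_S;k)(z).$$

Summing over $S\in K(M)$ and adding $1$ gives $Z(\Lambda)=b_R$. Together with (7), this proves the Theorem. ∎
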